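\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
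\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Limits of orthogonal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Y(d,n)$ be the closure of the set of $n$-tuples of pairwise orthogonal anisotropic vectors in a quadratic space of dimension $d$. Casabella and Sammartano asked for the equations of this variety and whether it is normal. We characterize its points by a chain of rank conditions and deduce explicit set-theoretic equations for all $d$ and $n$, of degree at most $n^{2n}$. Growth of this kind is unavoidable: the ideal of polynomials vanishing on the orthogonal bases of $\RR^d$ needs a generator of degree at least $d^{(1/2-o(1))d}$. We also prove that deciding whether a complex matrix is a limit of orthogonal bases is NP-hard, and that $\Y(d,d)$ has points with superexponentially many branches. As an application, it is NP-hard to decide whether a real orthogonal representation of a graph is a limit of representations in general position.
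\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field with $\mathrm{char}(\kk)\ne2$, and equip $E=\kk^d$ with the standard bilinear form. An {\bf orthogonal $n$-frame} is a $d\times n$ matrix $A=(a_1,\ldots,a_n)$ with pairwise orthogonal columns; these matrices form a variety $\V(d,n)$. We call a frame {\bf anisotropic} if $\langle a_j,a_j\rangle\neq0$ for every $j$. For $2\le n\le d$, the closure of the set of anisotropic frames is an irreducible component of $\V(d,n)$, the {\bf principal component} \cite[Section 5]{CS}. We denote it by $\Y(d,n)$. In particular, $\Y(d,d)$ is the closure of the set of orthogonal bases. Over $\CC$, its ideal is generated by the real polynomials that vanish on all orthogonal bases of $\RR^d$.

The orthonormal bases are cut out by the evident quadrics, and one might expect orthogonal bases to be only slightly more complicated. Casabella and Sammartano \cite[Theorem 2]{CS} proved that the orthogonality relations generate the ideal of $\Y(d,n)$ exactly when $d\ge D_{\mathrm{prime}}(n)$, for an explicit threshold $D_{\mathrm{prime}}(n)=2n-\sqrt{8n}+O(1)\le 2n-2$. For bases, this covers only $d\le5$. They asked for the equations of $\Y(d,n)$ below the threshold, and whether it is normal \cite[Section 8.3]{CS}. In this paper we solve the first problem set-theoretically for all $d$ and $n$, and we show that the answer is necessarily very complicated.

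The starting point is a description of the frames that are limits of anisotropic ones.

\begin{defn}
Let $e\ge0$. A finite family $(a_j)_{j\in S}$ in a vector space $U$ is {\bf $e$-admissible} if there are an ordered partition $S=B_1\sqcup\cdots\sqcup B_s$ into non-empty blocks and non-zero scalars $\gamma_j$ such that, for every $h$,
\begin{equation}\label{EqChain}
\rk\Big(\sum_{j\in B_h}\gamma_ja_j^2\ \bmod U_J\Big)\ \le\ e+|J|-2\dim U_J,
\qquad J=B_1\cup\cdots\cup B_{h-1}.
\end{equation}
Here $U_J$ is the span of the $a_j$ with $j\in J$, and the rank is taken in $\Sym^2(U/U_J)$. The empty family is $e$-admissible.
\end{defn}

\begin{mainthm}\label{ThmCriterion}
A frame $A\in\V(d,n)$ belongs to $\Y(d,n)$ if and only if its isotropic columns form a $(d-n)$-admissible family.
\end{mainthm}

For an anisotropic frame, Parseval's identity says that $\Id-\sum_j a_ja_j^\intercal/\langle a_j,a_j\rangle$ has rank $d-n$. The blocks record the rates at which the numbers $\langle a_j,a_j\rangle$ tend to zero, and \eqref{EqChain} is what remains of this identity at each rate. For instance, six vectors in general linear position in an isotropic $3$-space of $\kk^6$ are a limit of orthogonal bases if and only if they lie on a conic.

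Let $\delta(d,n)$ be the least $D$ such that $\Y(d,n)$ is the zero set of polynomials of degree at most $D$. Every generating set of the ideal of $\Y(d,n)$ contains an element of degree at least $\delta(d,n)$.

\begin{mainthm}\label{ThmEquations}
The variety $\Y(d,n)$ is the zero set of the orthogonality relations and of the explicit resultants \eqref{EqResultant}, which have degree at most $2d\,n!\,n^{n-2}$. Moreover, $\delta(d,n)\le n^{2n}$.
\end{mainthm}

The central result of the paper is a lower bound of the same type.

\begin{mainthm}\label{ThmLower}
Let $\kk=\CC$ and fix $\theta\in(\frac12,1]$. As $n\to\infty$, uniformly for $n\le d\le 2n-n^\theta$,
$$\delta(d,n)\ge n^{(\theta-1/2-o(1))n}.$$
In particular, $d^{(1/2-o(1))d}\le\delta(d,d)\le d^{2d}$.
\end{mainthm}

Thus $\delta(d,n)$ equals $2$ above the threshold $D_{\mathrm{prime}}(n)$, and it is $n^{\Theta(n)}$ once $d$ is $n^{\theta}$ below it. The bound comes from an exact formula. It shows, for example, that the ideal of the orthogonal bases of $\RR^{17}$ needs a generator of degree at least $1470$.

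The next two theorems concern the complexity of the points of $\Y(d,n)$ and of its singularities. By the number of branches at a point we mean the number of its preimages in the normalization.

\begin{mainthm}\label{ThmNP}
It is NP-hard to decide whether a given frame in $\V(d,d)$, with entries in $\ZZ[\sqrt{-1}]$, is a limit of orthogonal bases of $\CC^d$.
\end{mainthm}

\begin{mainthm}\label{ThmBranches}
Let $\kk=\CC$. In the range of Theorem \ref{ThmLower}, $\Y(d,n)$ has a point with at least $n^{(\theta-1/2-o(1))n}$ branches. The variety $\Y(d,d)$ is not normal for any $d\ge12$.
\end{mainthm}

One motivation for these questions comes from graph theory. An orthogonal representation of a graph $\mcG$ in $\RR^d$ assigns vectors to the vertices so that adjacent vertices receive orthogonal vectors. It is in general position if any $d$ of the vectors are linearly independent. Lov\'asz, Saks and Schrijver \cite{LSS} proved that a graph on $\nu$ vertices has such a representation if and only if its complement is $(\nu-d)$-connected. The ideals of orthogonality relations of graphs are studied in \cite{CW}.

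\begin{maincor}\label{CorLSS}
\begin{enumerate}
\item Suppose that $\mcG$ contains a clique on $n$ vertices, $2\le n\le d$, and has an orthogonal representation in general position in $\RR^d$. Then the ideal of polynomials vanishing on all such representations needs a generator of degree at least $\delta(d,n)$.
\item It is NP-hard to decide whether an orthogonal representation of a bipartite graph in $\RR^d$, with integer coordinates, is a limit of real orthogonal representations in general position.
\end{enumerate}
\end{maincor}

Beyond \cite{CS}, the closest work is that of Xie \cite{Xie}, who determines when the orthogonality relations define a scheme with rational singularities. Section 1.2 of that paper reports an earlier manuscript of Xie on defining ideals and depth of principal components. We have not seen that manuscript, and we claim no priority for individual small cases or for the mere failure of normality. The single condition $\sum\gamma_ja_j^2=0$, for $2k$ vectors spanning a $k$-space, defines the classical self-associated configurations \cite{DO,EP}; equations for these on each matroid stratum appear in \cite{GHSV}. The loci of Section \ref{SecDegree} are geometric versions of the hull-variation problem for linear codes \cite{Chen}, and the alternating sum that computes their degree is a variant of Klyachko's formula for generic torus orbits \cite{Kly}. Orbit closure containment was proved NP-hard in \cite{BILPS}, using tensors and the minrank problem. We also reduce from a minrank problem, but the orbit is always that of the identity matrix under $\mathrm{O}(d)\times(\CC^*)^d$.

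\subsection*{Organization of the paper}
Section \ref{SecPrelim} collects the tools. Section \ref{SecLimits} proves Theorem \ref{ThmCriterion}, together with a determinantal form of it. In Section \ref{SecDegree} we compute the degree of a hypersurface in the Grassmannian that governs a linear section of $\Y(d,n)$. In Section \ref{SecEncoding} we encode arbitrary systems of quadrics as frames. The remaining main results are deduced in Section \ref{SecProofs}, and Section \ref{SecOpen} lists what is left open.

\section{Preliminaries}\label{SecPrelim}

\subsection{Ground field}
The field is $\CC$ in Section \ref{SubsecIntersection}, in Section \ref{SecDegree}, and from Section \ref{SubsecLower} on. Elsewhere it is any algebraically closed field of characteristic other than $2$.

\subsection{Quadratic vector spaces}
We identify $\Sym^2U$ with the space of symmetric bilinear forms on $U^*$, writing $a^2=a\otimes a$ and $ab=\frac12(a\otimes b+b\otimes a)$. A tensor has rank at most $e$ if and only if it is a sum of $e$ squares. A subspace is called isotropic if the form vanishes on it. The corank of a form, written $\cork$, is the dimension of its radical. We set $T=(\kk^*)^n$, and regard $q\in T$ also as the form $\sum q_jx_j^2$ on $\kk^n$. For a frame $A$ we put $q_j(A)=\langle a_j,a_j\rangle$.

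\begin{lemma}\label{LemDual}
For every matrix $A=(a_1,\ldots,a_n)$ and every $q\in T$,
$$\rk(A)-\rk\Big(\sum_j q_j^{-1}a_j^2\Big)=\cork\big(q|_{\ker A}\big).$$
\end{lemma}

\begin{proof}
Let $K=\ker A$, and let $R=K^\perp$ be the row space. The left side is the corank of $q^{-1}|_R$. Multiplication by $q$ maps the radical $\{x\in K: qx\in R\}$ of $q|_K$ isomorphically onto the radical $\{\xi\in R:q^{-1}\xi\in K\}$ of $q^{-1}|_R$.
\end{proof}

\begin{lemma}\label{LemLift}
Let $g$ be a symmetric bilinear form on a vector space $F$, and let $E'$ be a non-degenerate quadratic space. Let $\alpha:F\to E'$ be a linear map with isotropic image of dimension $l$, and assume
$$\rk(g|_{\ker\alpha})\le\dim E'-2l.$$
Then there are linear maps $\psi,\beta:F\to E'$ such that $\alpha+t\psi+t^2\beta$ pulls back the form of $E'$ to $t^2g$ for all $t\in\kk$.
\end{lemma}

\begin{proof}
Write $E'=L\oplus W\oplus L'$, where $L=\mathrm{im}\,\alpha$, the subspace $L'$ is isotropic and dual to $L$, and $W=(L\oplus L')^\perp$. Since $W$ is non-degenerate of dimension $\dim E'-2l$, there is $\psi:F\to W$ with $\langle\psi x,\psi y\rangle=g(x,y)$ for $x,y\in\ker\alpha$. The difference of these two forms on $F$ vanishes on $\ker\alpha$. It can therefore be written as $\langle\alpha x,\beta y\rangle+\langle\beta x,\alpha y\rangle$ for some $\beta:F\to L'$. In the pullback, all terms of degree different from $2$ in $t$ vanish.
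\end{proof}

\subsection{The permutohedral variety}
Let $\Pi=\Pi_n\subseteq(\PP^1)^{\binom n2}$ be the closure of the image of $T$ under $q\mapsto([q_j:q_i])_{j<i}$. It has dimension $n-1$. We write $[u_{ji}:v_{ji}]$ for the coordinate that extends $[q_j:q_i]$, with the conventions $u_{ji}=v_{ij}$ and $u_{jj}=v_{jj}=1$. The following facts are standard.

\begin{lemma}\label{LemPerm}
\begin{enumerate}
\item For each $\pi\in\Pi$ there are an ordered partition $[n]=B_1\sqcup\cdots\sqcup B_s$ and $\gamma\in T$ with the following property. For $j\in B_h$, the coordinate $[u_{ji}:v_{ji}]$ equals $[1:0]$, $[\gamma_i/\gamma_j:1]$ or $[0:1]$ according as $i$ lies in an earlier block, in $B_h$, or in a later block.
\item In the Segre embedding, $\deg\Pi=(n-1)!\,n^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\pi$ as the limit of $q(t)\in(\kk((t))^*)^n$. Group the indices by decreasing order of vanishing, and let $\gamma_j^{-1}$ be the leading coefficient of $q_j(t)$.

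(2) The projection of $\Pi$ to a product of $n-1$ factors is birational if the corresponding pairs form a spanning tree on $[n]$, and is not dominant otherwise. There are $n^{n-2}$ spanning trees, each with $(n-1)!$ orderings of its edges.
\end{proof}

\subsection{Two formulas from intersection theory}\label{SubsecIntersection}
Let $\mcS$ be a vector bundle with a symmetric bilinear form on a smooth projective variety. If the scheme where the corank is at least $r$ is empty or has codimension $\binom{r+1}2$, then its class is \cite{HT,JLP}
\begin{equation}\label{EqHT}
2^r\Delta_r(\mcS^*),\qquad\text{where}\quad \Delta_r(\mathcal{E})=\det\big(c_{r+1-2a+b}(\mathcal{E})\big)_{1\le a,b\le r}.
\end{equation}

Let $\CC^*$ act on a smooth projective variety $M$ with moment map $\mu$, and let $\xi$ be a regular value such that the circle acts freely on $\mu^{-1}(\xi)$. Let $X$ be the quotient at level $\xi$, and let $t$ be the equivariant parameter. For an equivariant cohomology class $\alpha$ of complex degree $\dim X$, Kalkman's formula \cite{Kal} computes the integral of the induced class on $X$:
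\begin{equation}\label{EqKalkman}
\int_X\alpha=\pm\mathop{\mathrm{Res}}_{t=0}\sum_{\mu(F)<\xi}\int_F\frac{\alpha|_F}{e(\mathcal{N}_F)}.
\end{equation}
The sum runs over the components $F$ of the fixed locus, $e(\mathcal{N}_F)$ is the equivariant Euler class of the normal bundle, and the overall sign depends only on conventions.

\section{Limits of anisotropic frames}\label{SecLimits}

In this section we prove Theorem \ref{ThmCriterion}. To obtain equations later, we include a third equivalent condition, which is visibly closed. For $\pi\in\Pi$ and $j\in[n]$, consider the square matrix
$$
M_j(A,\pi)=\begin{pmatrix}q_j(A)\,\Id_d&A\diag(u_{j1},\ldots,u_{jn})\\ A^\intercal&\diag(v_{j1},\ldots,v_{jn})\end{pmatrix}.
$$
Its rank does not depend on the choice of homogeneous coordinates for $\pi$.

\begin{thm}\label{ThmEquivalent}
For $A\in\V(d,n)$, the following are equivalent:
\begin{enumerate}
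\item $A\in\Y(d,n)$;
\item there is $\pi\in\Pi$ such that, for all $i$ and $j$,
\begin{equation}\label{EqClosed}
v_{ji}\,q_j(A)=u_{ji}\,q_i(A)\qquad\text{and}\qquad\rk M_j(A,\pi)\le d;
\end{equation}
\item the isotropic columns of $A$ form a $(d-n)$-admissible family.
\end{enumerate}
\end{thm}

We need three lemmas.

\begin{lemma}\label{LemRank}
Let $A$ be any $d\times n$ matrix, and let $\pi$, $B_h$, $\gamma$ be as in Lemma \ref{LemPerm}. Let $j\in B_h$ and $J=B_1\cup\cdots\cup B_{h-1}$. If the upper left block of $M_j(A,\pi)$ is replaced by zero, the resulting matrix has rank
$$n-|J|+2\dim U_J+\rk\Big(\sum_{i\in B_h}\gamma_ia_i^2\ \bmod U_J\Big).$$
\end{lemma}

\begin{proof}
Normalize $u_{ji}=1$ for $i\in J$ and $v_{ji}=1$ for $i\notin J$. The lower right block then contains an identity matrix of size $n-|J|$. Its Schur complement is
$$\begin{pmatrix}-X&A_J\\A_J^\intercal&0\end{pmatrix},\qquad X=\gamma_j^{-1}\sum_{i\in B_h}\gamma_ia_ia_i^\intercal,$$
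where $A_J$ consists of the columns indexed by $J$. In a basis of $E$ extending a basis of $U_J$, one sees that this matrix has rank $2\dim U_J+\rk(X\bmod U_J)$.
\end{proof}

\begin{lemma}\label{LemOneBlock}
Suppose that $A^\intercal A=0$ and $\rk(\sum_j q_j^{-1}a_j^2)\le d-n$ for some $q\in T$. Then there is a polynomial curve $A(t)$ with $A(0)=A$ and $A(t)^\intercal A(t)=t^2\diag(q)$. In particular, $A\in\Y(d,n)$.
\end{lemma}

\begin{proof}
Let $k=\rk A$. By Lemma \ref{LemDual}, $\rk(q|_{\ker A})\le(n-k)-(k-d+n)=d-2k$. Apply Lemma \ref{LemLift} to $\alpha=A$ and $g=q$.
\end{proof}

For a vector space $U$ and a finite set $S$, let $Z_e(U,S)\subseteq U^S$ be the closure of the set of families such that $\rk(\sum\gamma_ja_j^2)\le e$ for some non-zero scalars $\gamma_j$.

\begin{lemma}\label{LemMerge}
Every $e$-admissible family belongs to $Z_e(U,S)$.
\end{lemma}

\begin{proof}
We use induction on the number of blocks, the case of at most one block being trivial. Put $B=B_1$, $l=\dim U_B$ and $e'=e+|B|-2l$. By \eqref{EqChain} for $h=2$, we have $e'\ge0$. The images in $U/U_B$ of the $a_j$ with $j\notin B$ form an $e'$-admissible family, which lies in $Z_{e'}(U/U_B,S\setminus B)$ by induction. The linear surjection $U^{S\setminus B}\to(U/U_B)^{S\setminus B}$ is open and $Z_e(U,S)$ is closed. Hence, keeping the vectors of $B$ fixed, it suffices to treat the case in which
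$$g=-\sum_{j\notin B}\gamma_ja_j^2\qquad\text{satisfies}\qquad\rk(g\bmod U_B)\le e'$$
for some non-zero scalars $\gamma_j$, $j\notin B$.

By \eqref{EqChain} for $h=1$, there are $b_1,\ldots,b_e\in U_B$ with $\sum_{j\in B}\gamma_ja_j^2+\sum_ib_i^2=0$. Give $E'=\kk^B\oplus\kk^e$ the form $\sum\gamma_jx_j^2+\sum y_i^2$, and let $\alpha:U^*\to E'$ be evaluation at the vectors $a_j$, $j\in B$, and $b_i$. The image of $\alpha$ is isotropic of dimension $l$, its kernel is $(U/U_B)^*$, and $\dim E'-2l=e'$. Lemma \ref{LemLift} therefore deforms these vectors to $a_j(t),b_i(t)\in U$ with
$$\sum_{j\in B}\gamma_ja_j(t)^2+\sum_{j\notin B}t^2\gamma_ja_j^2=-\sum_{i=1}^eb_i(t)^2.$$
So the deformed family lies in $Z_e(U,S)$ for $t\ne0$, and hence also for $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEquivalent}]
$(1)\Rightarrow(2)$. If $A$ is anisotropic, take $[u_{ji}:v_{ji}]=[q_j(A):q_i(A)]$. Then
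$$M_j(A,\pi)=\begin{pmatrix}q_j(A)\,\Id_d\\A^\intercal\end{pmatrix}\begin{pmatrix}\Id_d&A\end{pmatrix}$$
has rank $d$. Thus \eqref{EqClosed} holds on the closure of the set of these pairs $(A,\pi)$. Since $\Pi$ is projective, this closure surjects onto $\Y(d,n)$.

$(2)\Rightarrow(3)$. If $a_j$ is isotropic and $a_i$ is not, then $u_{ji}=0$, so $i$ lies in a later block than $j$. The isotropic columns are therefore indexed by a union of initial blocks. For $j$ in such a block, $q_j(A)=0$, and Lemma \ref{LemRank} turns the inequality $\rk M_j\le d$ into \eqref{EqChain} with $e=d-n$.

$(3)\Rightarrow(1)$. Suppose that $A$ has $p$ anisotropic columns. The other $n-p$ columns lie in their orthogonal complement, which is non-degenerate of dimension $d-p$. It suffices to write them as a limit of anisotropic frames in that space, so we may assume $p=0$. Then the columns span an isotropic subspace $U$, and $A\in Z_{d-n}(U,[n])$ by Lemma \ref{LemMerge}. This set is contained in $\Y(d,n)$ by Lemma \ref{LemOneBlock}.
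\end{proof}

\begin{cor}\label{CorSections}
\begin{enumerate}
\item If $U\subseteq E$ is isotropic, then $\Y(d,n)\cap U^n=Z_{d-n}(U,[n])$.
\item Let $n'\le d'$, $d=d'+p$ and $n'+p\le n\le d$. A $d'\times n'$ matrix $A'$ lies in $\Y(d',n')$ if and only if the $d\times n$ matrix
\begin{equation}\label{EqPad}
\begin{pmatrix}A'&0&0\\0&\Id_p&0\end{pmatrix}
\end{equation}
lies in $\Y(d,n)$. In particular, $\delta(d,n)\ge\delta(d',n')$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{ThmEquivalent} and Lemmas \ref{LemOneBlock} and \ref{LemMerge}. For $n=n'+p$, part (2) follows from Theorem \ref{ThmEquivalent}. Zero columns do not affect membership. Indeed, deleting a column preserves anisotropic frames, and an anisotropic frame with fewer than $d$ columns can be extended by an anisotropic column $ta$ with $t\to0$.
\end{proof}

\section{Subspaces with a large radical}\label{SecDegree}

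In this section we solve the enumerative problem behind Theorems \ref{ThmLower} and \ref{ThmBranches}. Fix integers $r\ge3$, $\eps\in\{0,1\}$ and $k$ with
$$n=\binom{r+1}2+1-\eps,\qquad r\le k\le n-r.$$
Put $m=n-k$, $G=\Gr(m,\CC^n)$ and $\bar T=T/\CC^*$. Define
$$\mcI=\big\{([q],K)\in\bar T\times G\ :\ \cork(q|_K)\ge r\big\},$$
and let $H\subseteq G$ be the closure of its projection.

Let $\rho=(r,r-1,\ldots,1)$. The value of the Schur polynomial $s_\rho$ at $x$ ones is given by the hook-content formula $s_\rho(1^x)=\prod_{(a,b)\in\rho}(x+b-a)/\mathrm{hook}(a,b)$. We set
\begin{equation}\label{EqN}
P(x)=\Big(\frac nx\Big)^\eps s_\rho(1^x),\qquad
N_\eps(r,k)=2^{r+1-n}\sum_{i=0}^k(-1)^i\binom ni P(k-i).
\end{equation}
In both cases $P$ is a polynomial of degree $n-1$. The factor $x$ occurs at least twice in $s_\rho(1^x)$, so the roots of $P$ are exactly the integers of absolute value at most $r-1$.

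\begin{thm}\label{ThmDegree}
\begin{enumerate}
\item If $\eps=0$, the general fiber of $\mcI\to G$ consists of $N_0(r,k)$ points.
\item If $\eps=1$, then $H$ is an irreducible hypersurface, defined by a form of degree $N_1(r,k)$ in the Pl\"ucker coordinates.
\end{enumerate}
\end{thm}

We first show that these numbers are positive and large.

\begin{lemma}\label{LemGrowth}
For every integer $b$ with $0\le b\le\min(k,n-k)-r$,
$$N_\eps(r,k)\ge(4r)^{-n}(b+1)^{n-2r-2b}.$$
\end{lemma}

\begin{proof}
Write $P=\kappa\prod_{l=1}^{n-1}(x+\alpha_l)$, with the $2r-1$ distinct factors first. All hook lengths are less than $2r$, so $\kappa\ge(2r)^{-n}$. For $2r\le\nu\le n$, let $P_\nu=\prod_{l<\nu}(x+\alpha_l)$ and write
$$(1-w)^\nu\sum_{x\ge0}P_\nu(x)w^x=\sum_{y}h_{\nu,y}w^y.$$
Then $N_\eps(r,k)=2^{r+1-n}\kappa\,h_{n,k}$. Since $P_{2r}=(2r-1)!\binom{x+r-1}{2r-1}$, the series for $\nu=2r$ is $(2r-1)!\,w^r$. Applying the operator $w\frac{d}{dw}+\alpha_\nu$ to $\sum P_\nu(x)w^x$ gives
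$$h_{\nu+1,y}=(y+\alpha_\nu)\,h_{\nu,y}+(\nu+1-y-\alpha_\nu)\,h_{\nu,y-1}.$$
By induction, $h_{\nu,y}=0$ unless $r\le y\le\nu-r$. Since $|\alpha_\nu|\le r-1$, the numbers $g(i,j)=h_{2r+i+j,\,r+i}$, for $i,j\ge0$, are positive integers with
$$g(i,j)\ge(i+1)\,g(i,j-1)+(j+1)\,g(i-1,j),$$
where terms with a negative index are zero. Hence $g(i,j)\ge(b+1)^{i+j-2b}$ for $i,j\ge b$. Take $i=k-r$ and $j=n-k-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDegree}]
Let $C\subseteq G$ be a general $\mathrm{GL}_n$-translate of a point if $\eps=0$, and of a line if $\eps=1$. By Kleiman's theorem \cite{Kle}, $C$ avoids any given constructible set of codimension greater than $\eps$. We count the points of $\mcI$ over $C$.

\underline{Step 1: transversality.}
For a non-degenerate symmetric matrix $Q$, the map $\Lambda\mapsto\Lambda^\intercal Q\Lambda$ from injective matrices to symmetric matrices is a submersion. Hence the scheme $\Sigma\subseteq G$ on which the standard form has corank at least $r$ is reduced of pure codimension $\binom{r+1}2$, and the locus of corank exactly $r$ is smooth and dense in it. This locus is non-empty because $r\le\min(k,m)$, and it is an $\mathrm{O}(n)$-orbit by Witt's theorem.

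The scheme $\widetilde\mcI=\{([\tau],K)\in\bar T\times G:\tau K\in\Sigma\}$ is isomorphic to $\bar T\times\Sigma$. It maps onto $\mcI$ by $\tau\mapsto q=\tau^2$, with fibers of cardinality $2^{n-1}$. Thus $\dim\mcI=\dim G-\eps$. Every element of $\mathrm{O}(n)$ becomes special after a change of sign of one coordinate, so a dense subset of $\mcI$ is an image of $T\times\mathrm{SO}(n)$. Hence $\mcI$ and $H$ are irreducible. By Kleiman's theorem, the preimage $\widetilde\mcI_C$ of $C$ in $\widetilde\mcI$ is finite and reduced.

\underline{Step 2: compactification.}
Let $M=(\PP^1)^n$, with coordinates $[u_i:v_i]$, and let $\CC^*$ scale all the $v_i$. For a point of $M$ put $I=\{i:u_i=0\}$, $J=\{i:v_i=0\}$ and $B=[n]\setminus(I\cup J)$. For the moment map $\sum|v_i|^2/(|u_i|^2+|v_i|^2)$, the stable locus at level $k+\frac12$ is
$$M^\circ=\{\,|I|\le k,\ |J|\le m-1\,\}.$$
Here $B\neq\varnothing$, so the action is free. The quotient $X$ is a smooth projective variety of dimension $n-1$. It contains $\bar T$ as the locus $B=[n]$, with $\tau_i=u_i/v_i$.

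Let $L_i\subseteq\mathcal{O}^2$ be the tautological line bundle of the $i$-th factor. We write points of $\bigoplus L_i$ as pairs $(x,y)\in\CC^n\times\CC^n$, and $\CC^*$ acts by scaling $y$. Let $\mcQ$ be the bundle on $C$ with fibers $\CC^n/K$, and let $\chi$ be the character of weight one. The equivariant map
$$\bigoplus L_i\longrightarrow\mcQ\otimes\chi,\qquad(x,y)\longmapsto y\bmod K,$$
is surjective exactly where the projection $K\to\CC^J$ is surjective. For $|J|\le m-1$, this fails only in codimension $m-|J|+1\ge2$ in $G$, so it holds on all of $M^\circ\times C$. The kernel, with the invariant form $\sum x_i^2$, descends to a vector bundle $\mcS$ with a symmetric form on $X\times C$. Over $\bar T\times C$ this form is $\tau^2|_K$, so there its scheme of corank at least $r$ is $\widetilde\mcI_C$.

\underline{Step 3: the boundary does not contribute.}
Fix $I,J,B$ as above with $|B|\le n-1$. At a corresponding point, the fiber of $\mcS$ is the orthogonal sum of the non-degenerate space $\CC^J$ and of $K_J=K\cap\CC^{I\cup B}$, with the form $q_B=\sum_{i\in B}\tau_i^2y_i^2$. We claim that the set of $K$ for which some $q_B$ has corank at least $r$ on $K_J$ has codimension greater than $\eps$.

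We may restrict to the open set where $K\to\CC^J$ is surjective. There $\dim K_J=m'=m-|J|\le|B|$, and the map $K\mapsto K_J$ to $\Gr(m',\CC^{I\cup B})$ has equidimensional fibers. So we may compute the codimension in the latter Grassmannian. Outside a set of codimension at least $2$, one of two cases occurs.
\begin{itemize}
\item The projection $K_J\to\CC^B$ is injective. For fixed $q_B$, the submersion of Step 1 shows that corank at least $r$ is a condition of codimension at least $\binom{r+1}2$. Up to scaling, $q_B$ depends on at most $n-2$ parameters. This leaves codimension at least $\binom{r+1}2-(n-2)=\eps+1$.
\item We have $|B|=m'$ and the projection has a one-dimensional kernel. Its image is a hyperplane, on which $q_B$ has corank at most $1$. So the corank on $K_J$ is at most $2<r$.
\end{itemize}
This proves the claim. By \eqref{EqHT}, we conclude that $\#\widetilde\mcI_C=2^r\int_{X\times C}\Delta_r(\mcS^*)$.

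\underline{Step 4: localization.}
We apply \eqref{EqKalkman} on $M\times C$ to $\Delta_r(\mathcal{E}^*)$, where $\mathcal{E}$ is the virtual bundle $\bigoplus L_i-\mcQ\otimes\chi$. The fixed components below the level $k+\frac12$ are copies of $C$, indexed by the subsets $I$ of size $i\le k$. The normal bundle of such a component has Euler class $(-1)^it^n$. Let $\eta$ be the class of a point of $C$ if $\eps=1$, and let $\eta=0$ otherwise. Then $\eta^2=0$ and $c(\mcQ)=1+\eta$. On the component, $L_j$ has weight $1$ for $j\in I$ and weight $0$ otherwise, so
$$c(\mathcal{E}^*)=\frac{(1-t)^i}{(1-t)^{k-1}(1-t-\eta)}.$$

If $i<k$, the Jacobi--Trudi identity gives $\Delta_r(\mathcal{E}^*)=s_\rho(t+\eta,t,\ldots,t)$, with $k-i$ arguments. Its integral over $C$ is $P(k-i)\,t^{n-1}$. This is immediate for $\eps=0$. For $\eps=1$, it follows from Euler's identity and the symmetry of $s_\rho$, which give $\partial_1s_\rho(1^x)=n\,s_\rho(1^x)/x$. If $i=k$, all Chern classes of positive degree are divisible by $\eta$. Since $r\geq 3$, so are the first two rows of the determinant, and $\Delta_r(\mathcal{E}^*)=0=P(0)$. Therefore
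$$\#\widetilde\mcI_C=\pm2^r\sum_{i=0}^k(-1)^i\binom niP(k-i).$$
The sign is positive by Lemma \ref{LemGrowth}. Dividing by $2^{n-1}$, we find that $\mcI$ has exactly $N_\eps(r,k)>0$ points over $C$. This proves (1).

\underline{Step 5: birationality.}
Let $\eps=1$. A general line meets $H$, and $\dim H\le\dim\mcI=\dim G-1$, so $H$ is a hypersurface. It remains to show that $\mcI\to H$ is birational. We do this by recovering $[q]$ from the tangent space of $H$.

Let $K\in H$ be general and let $([q],K)\in\mcI$. By generic smoothness, the radical $R$ of $q|_K$ has dimension exactly $r$, and the tangent space of $\mcI$ surjects onto $T_KH$. A tangent vector $(\dot q,\phi)$ of $\mcI$, where $\phi\in\Hom(K,\CC^n/K)$, satisfies
\begin{equation}\label{EqTangent}
\dot q(x,y)+q(\phi x,y)+q(x,\phi y)=0\qquad\text{for all }x,y\in R.
\end{equation}
View $\Sym^2R$ as a space of symmetric $n\times n$ matrices $\omega$. It has dimension $\binom{r+1}{2}=n$, and its elements satisfy $\sum q_i\omega_{ii}=0$. So it contains some $\omega\neq0$ with zero diagonal. The matrix $\Omega=\omega\diag(q)$ kills $K$ and has image in $K$, so it is a cotangent vector of $G$ at $K$. Pairing \eqref{EqTangent} with $\omega$ gives $\mathrm{tr}(\phi\,\Omega)=0$. Thus $\Omega$ spans the conormal line of $H$ at $K$.

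The diagonal of $\Omega$ is zero, so some off-diagonal entry of the general conormal vector is non-zero. Since $H$ is irreducible and invariant under permutations of the coordinates, all off-diagonal entries are then non-zero. Hence $q_j/q_i=\Omega_{ij}/\Omega_{ji}$ is determined by $K$.
\end{proof}

\begin{example}\label{ExValues}
We have $N_1(r,r)=r+1$, the degree of the condition that $\binom{r+1}2$ points of $\PP^{r-1}$ lie on a quadric. For $r=4$, the values $s_\rho(1^4)=64$ and $s_\rho(1^5)=1024$ give $N_0(4,5)=5$ and $N_1(4,5)=14$. The number $5$ counts the residual base points of the four quadrics through $11$ general points of $\PP^4$. For $r=5$, the values $1024$, $32768$, $473088$ of $s_\rho(1^x)$ at $x=5,6,7$ give $N_1(5,7)=210$.
\end{example}

\section{Encoding systems of quadrics}\label{SecEncoding}

A system of homogeneous quadratic equations has a non-zero solution if and only if the linear space of symmetric matrices that it annihilates contains a matrix of rank one. In this section we express the latter condition as admissibility.

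\begin{prop}\label{PropEncoding}
Let $l,s\ge1$ and $\nu=s(l+1)$. To $X_1,\ldots,X_s\in\Sym^2\kk^l$ one can attach a family of $16\nu$ vectors, in a space $U$ of dimension at most $7\nu$, such that:
\begin{enumerate}
\item their coordinates are explicit affine-linear functions, with integer coefficients, of the entries of the $X_j$;
\item the family is $1$-admissible if and only if $\rk(\sum t_jX_j)\le1$ for some $(t_1,\ldots,t_s)\neq0$;
\item if $\rk(\sum t_jX_j)\le1$ with all $t_j\ne0$, then $\sum t_jX_j$ is a linear combination of the squares of the vectors in which every coefficient is of the form $\pm t_j/2$.
\end{enumerate}
\end{prop}

\begin{proof}
\underline{Step 1: reduction to products.}
Let $e_1,\ldots,e_l$ be the standard basis, and put $e_0=-\sum_{i\ge1}e_i$. Write $X_j=\sum_{i=0}^le_if_{ji}$, where $f_{ji}$ is the $i$-th row of $X_j$ and $f_{j0}=0$. Let $U_0=\kk^l\oplus Z$, where $Z$ has basis $z_1,\ldots,z_s$. For each of the $\nu$ pairs $g=(j,i)$, define the linearly independent vectors
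$$p_g=e_i,\qquad p'_g=f_{ji}+z_j.$$
If $t_{(j,i)}=t_j$ for all $i$, then $\sum t_gp_gp_g'=\sum t_jX_j$. Conversely, suppose that $\sum t_gp_gp'_g=y^2$ for some $y\in U_0$. The component in $\Sym^2Z$ is zero, so $y\in\kk^l$. The component in $\kk^l\otimes Z$ must then vanish, that is, $\sum_it_{(j,i)}e_i=0$ for every $j$. Hence $t_{(j,i)}$ does not depend on $i$. So some non-trivial combination of the $p_gp_g'$ has rank at most one if and only if the same is true of the $X_j$.

\underline{Step 2: the vectors.}
Let $U=U_0\oplus\bigoplus_gW_g$, where $W_g$ has basis $b_{g0},\ldots,b_{g4}$. Then $\dim U=l+s+5\nu\le7\nu$. For $x\in\{0,1\}^4$, put
$$a_{g,x}=x_1x_2\,p_g+x_3x_4\,p'_g+b_{g0}+\sum_{i=1}^4x_ib_{gi}.$$
The functional $f\mapsto\sum_x(-1)^{|x|}f(x)$, where $|x|=\sum x_i$, kills the squarefree monomials of degree at most $3$, and it is the only such functional up to scaling. It takes the value $1$ on $x_1x_2x_3x_4$. Hence
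\begin{equation}\label{EqGadget}
\sum_x(-1)^{|x|}a_{g,x}^2=2\,p_gp'_g.
\end{equation}
This proves (1) and (3).

\underline{Step 3: a solution gives admissibility.}
Suppose that $\rk(\sum t_gp_gp'_g)\le1$ with $t\ne0$. As the first block, take all $a_{g,x}$ with $t_g\ne0$, with coefficients $(-1)^{|x|}t_g$. Each remaining $g$ gives one further block, with coefficients $(-1)^{|x|}$, whose sum has rank at most $2$ by \eqref{EqGadget}. The $16$ vectors attached to one $g$ span a space of dimension at most $7$. So, after the first block, the right side of \eqref{EqChain} is always at least $1+16-14=3$.

\underline{Step 4: admissibility gives a solution.}
Assume that no non-trivial combination of the $p_gp_g'$ has rank at most one. We first prove the following.
\begin{itemize}
\item[$(*)$] If $\sum\gamma_{g,x}a_{g,x}^2$ lies in $\Sym^2U_0$ and has rank at most one, then all $\gamma_{g,x}$ are zero.
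\end{itemize}
Indeed, the components in $\Sym^2W_g$ and $U_0\otimes W_g$ vanish. Every squarefree cubic monomial is divisible by $x_1x_2$ or by $x_3x_4$. Hence $(\gamma_{g,x})_x$ kills all squarefree monomials of degree at most $3$, and $\gamma_{g,x}=(-1)^{|x|}t_g$ for some $t_g$. Now \eqref{EqGadget} gives $t=0$. In particular, the squares $a_{g,x}^2$ are linearly independent.

Write a vector of $U$ as $y+\sum w_{gi}b_{gi}$ with $y\in U_0$. All the $a_{g,x}$ lie on the scheme $\Gamma\subseteq\PP(U)$ defined by the quadrics
$$w_{gi}^2=w_{g0}w_{gi},\qquad w_{g0}w_{g'i}=0\ \ (g'\ne g),\qquad w_{g0}\,y=w_{g1}w_{g2}\,p_g+w_{g3}w_{g4}\,p'_g.$$
On the chart $w_{g0}=1$, the scheme $\Gamma$ consists of the $16$ reduced points $a_{g,x}$. Its other points lie in $\PP(U_0)$. Viewed as functionals on $\Sym^2U$, these quadrics kill every combination of the $a_{g,x}^2$.

Suppose that the family is $1$-admissible. The sum over the first block is non-zero and has rank at most one, so it is the square of a vector representing a point of $\Gamma$. By $(*)$, this point is one of the $a_{g,x}$, say $a$. By linear independence, the first block is $\{a\}$. For the second block, the right side of \eqref{EqChain} is $1+1-2=0$. So the sum over the second block has the form $a\,a'$ with $a'\in U$. Then $a'$ is tangent to $\Gamma$ at the reduced isolated point $a$, so it is a multiple of $a$. Since $a$ is not in the second block, this contradicts the linear independence of the squares.
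\end{proof}

\section{Proof of the main results}\label{SecProofs}

Theorem \ref{ThmCriterion} is part of Theorem \ref{ThmEquivalent}. We now deduce the other statements of the Introduction.

\subsection{Equations}
Consider the expressions $v_{ji}q_j(A)-u_{ji}q_i(A)$ and the $(d+1)$-minors of the matrices $M_j(A,\pi)$. Each is homogeneous of degree $0$ or $1$ in every pair $(u_{ji},v_{ji})$, and has degree at most $2d$ in $A$. Multiply each of them, in all possible ways, by one coordinate from every pair in which it has degree $0$. This gives linear forms $f_1(A),\ldots,f_L(A)$ on the Segre space containing $\Pi$, whose common zeros on $\Pi$ are the solutions of \eqref{EqClosed}.

Let $\mathrm{Ch}_\Pi$ be the Chow form of $\Pi$ \cite[Chapter 3]{GKZ}. It is a polynomial in $n$ linear forms, of degree $\deg\Pi$ in each, and it vanishes exactly when they have a common zero on $\Pi$. Our equations are the coefficients, with respect to auxiliary variables $y_{il}$, of
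\begin{equation}\label{EqResultant}
\mathrm{Ch}_\Pi\Big(\sum_ly_{1l}f_l(A),\ \ldots,\ \sum_ly_{nl}f_l(A)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmEquations}]
Since $\dim\Pi=n-1$, the $f_l(A)$ have a common zero on $\Pi$ if and only if every $n$ linear combinations of them do. By Theorem \ref{ThmEquivalent}, the coefficients of \eqref{EqResultant} therefore cut out $\Y(d,n)$ inside $\V(d,n)$. By Lemma \ref{LemPerm}, their degree is at most $2d\,n\deg\Pi=2d\,n!\,n^{n-2}$. If $d\le2n$, this is at most $4\,n!\,n^{n-1}\le n^{2n}$. If $d>2n$, then $\delta(d,n)=2$ by \cite[Theorem 2]{CS}.
\end{proof}

\subsection{Degree of the equations}\label{SubsecLower}

\begin{prop}\label{PropLower}
Let $r\ge3$, $n=\binom{r+1}2$, $r\le k\le n-r$ and $d=n+k-r$. Then $\delta(d,n)\ge k\,N_1(r,k)$.
\end{prop}

\begin{proof}
Since $d\ge2k$, there is an isotropic subspace $U\subseteq E$ of dimension $k$. The map $A\mapsto\ker A$, from the matrices of rank $k$ in $U^n$ to $G$, is a principal $\mathrm{GL}_k$-bundle. By Corollary \ref{CorSections} (1) and Lemma \ref{LemDual}, such a matrix lies in $\Y(d,n)$ if and only if $\ker A\in H$.

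The matrices of smaller rank have codimension at least $2$ in $U^n$. So, by Theorem \ref{ThmDegree}, the equation of $H$ pulls back to an irreducible polynomial $F$ on $U^n$ of degree $k\,N_1(r,k)$. Every polynomial vanishing on $\Y(d,n)$ restricts on $U^n$ to a multiple of $F$. Since $U^n\not\subseteq\Y(d,n)$, any set of equations for $\Y(d,n)$ contains one whose restriction is non-zero.
\end{proof}

For example, Example \ref{ExValues} and Corollary \ref{CorSections} (2) give $\delta(17,17)\ge\delta(17,15)\ge1470$.

\begin{proof}[Proof of Theorem \ref{ThmLower}]
We choose the parameters for both values of $\eps$, since they are needed again below. Let $n$ be large and $b=\lceil n^\theta/\log n\rceil$. Let $r$ be the largest integer with $n':=\binom{r+1}2+1-\eps\le n-b$. Then $r\le\sqrt{2n}$ and $n'\ge n-b-r$. Put
$$k=r+b+d-n,\qquad d'=n'+k-r,\qquad p=d-d'=n-b-n'\ge0.$$
We have $k-r\ge b$. Since $\theta>\frac12$, we also have $n'-k-r\ge(2n-d)-2b-3r\ge b$ for large $n$. Lemma \ref{LemGrowth}, applied with $n'$ in place of $n$, gives
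\begin{equation}\label{EqAsymptotic}
N_\eps(r,k)\ge(4r)^{-n'}(b+1)^{n'-2r-2b}\ge n^{(\theta-1/2-o(1))n}.
\end{equation}
Take $\eps=1$. Since $n'+p\le n$, Corollary \ref{CorSections} (2) and Proposition \ref{PropLower} yield $\delta(d,n)\ge\delta(d',n')\ge N_1(r,k)$.
\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of Theorem \ref{ThmNP}]
The partition problem asks whether, for given positive integers $c_1,\ldots,c_l$ with $l\ge2$, there is $y\in\{\pm1\}^l$ with $\sum c_iy_i=0$. It is NP-complete \cite{Karp}. Let $\mathcal{L}$ be the space of symmetric matrices $X$ with constant diagonal and $c^\intercal Xc=0$. Its elements of rank one are the non-zero multiples of $yy^\intercal$, where $y$ is a solution.

Compute an integer basis $X_1,\ldots,X_s$ of $\mathcal{L}$, and form the $n=16\nu$ vectors of Proposition \ref{PropEncoding}. Let $d=n+1$. Since $2\dim U\le d$, the map $a\mapsto(a,\sqrt{-1}\,a,0)$ embeds $U$ in $\CC^d$ as an isotropic subspace. Append a zero column to the resulting frame. By Theorem \ref{ThmCriterion} and Corollary \ref{CorSections} (2), this $d\times d$ matrix lies in $\Y(d,d)$ if and only if the instance has a solution. The construction takes polynomial time.
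\end{proof}

\begin{remark}
For arbitrary $X_1,\ldots,X_s$, the same construction exhibits the variety of tuples having a non-trivial combination of rank at most one as the preimage of $\Y(d,d)$ under an affine-linear map with values in $\V(d,d)$. So limits of orthogonal bases encode every system of homogeneous quadrics.
\end{remark}

\subsection{Branches}

\begin{proof}[Proof of Theorem \ref{ThmBranches}]
Let $r\ge3$, $n'=\binom{r+1}2+1$, $r\le k\le n'-r$ and $d'=n'+k-r$. Suppose that $d=d'+p$ and $n'+p\le n\le d$. Choose a $d'\times n'$ matrix $A'$ of rank $k$, with isotropic image and general kernel $K$. Let $A$ be the $d\times n$ matrix \eqref{EqPad}. By Theorem \ref{ThmDegree} and Lemma \ref{LemDual}, the set
$$\Xi=\Big\{[q]\in\bar T\subseteq\PP^{n'-1}\ :\ \rk\Big(\sum_{j\le n'}q_j^{-1}a_j^2\Big)\le d'-n'\Big\}$$
has $N_0(r,k)$ elements. In particular $A\in\Y(d,n)$, by Lemma \ref{LemOneBlock} and Corollary \ref{CorSections} (2). We show that $\Y(d,n)$ has at least $N_0(r,k)$ branches at $A$.

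Let $\Gamma\subseteq\Y(d,n)\times\PP^{n'-1}$ be the closure of the graph of the rational map $[q_1:\cdots:q_{n'}]$, and let $\Gamma_A$ be its fiber over $A$. We claim that $\Gamma_A\cap\bar T=\Xi$. If $[q]\in\Xi$, insert the curve of Lemma \ref{LemOneBlock} in \eqref{EqPad}. For $t\ne0$ the rational map is regular along this curve, with value $[q]$, so $[q]\in\Gamma_A$.

Conversely, let $[q]\in\Gamma_A\cap\bar T$. Delete the last $n-n'-p$ columns. Since $\Pi_{n'+p}$ is projective, the proof of Theorem \ref{ThmEquivalent} provides a solution $\pi$ of \eqref{EqClosed} with $[u_{ji}:v_{ji}]=[q_j:q_i]$ for $i,j\le n'$. Its first block is $[n']$, and \eqref{EqChain} for this block says that $[q]\in\Xi$.

Thus $\Gamma_A$ has at least $N_0(r,k)$ connected components. By Zariski's main theorem, the normalization of $\Gamma$ maps to the normalization of $\Y(d,n)$ with connected fibers. So $\Gamma_A$ is a union of connected sets, one for each branch at $A$, and there are at least $N_0(r,k)$ branches.

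The first assertion now follows from \eqref{EqAsymptotic} with $\eps=0$. For the second, take $r=4$ and $k=5$. Then $(d',n')=(12,11)$ and $N_0(4,5)=5$, and we may take $p=d-12$ and $n=d$.
\end{proof}

\subsection{Applications to orthogonal representations of graphs}

\begin{proof}[Proof of Corollary \ref{CorLSS}]
(1) Let $\mathcal{W}$ be the complex Zariski closure of the set of real representations in general position. It is invariant under $\mathrm{O}(d,\CC)$ and under scaling of the individual vectors. In each of these representations, the clique forms an anisotropic frame, and anisotropic frames form a single orbit under these operations. Hence the section of $\mathcal{W}$ on which all vectors outside the clique vanish is exactly $\Y(d,n)$. Equations of $\mathcal{W}$ therefore restrict to equations of $\Y(d,n)$.

(2) Let $d=n+1$. Let $\mcG$ have vertices $i$ and $i'$ for $i\in[n]$, and edges $\{i,j'\}$ for $i\ne j$. A representation of $\mcG$ is a pair $(A,B)$ of real $d\times n$ matrices with $B^\intercal A$ diagonal. Let $\mathcal{B}$ be the set of those for which $B^\intercal A$ is invertible.

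We first check that $\mathcal{B}$ has the same Euclidean closure as the set of representations in general position. The latter set is non-empty by \cite{LSS}, because the complement of $\mcG$ is $n$-connected. If $(A,B)$ is in general position, there is $B_0$ with $B_0^\intercal A=\Id$, and $(A,B+tB_0)$ lies in $\mathcal{B}$ for small $t\neq0$. In particular, $\mathcal{B}$ contains a representation in general position. Since $\mathcal{B}$ is an orbit of $\mathrm{GL}_d(\RR)\times(\RR^*)^n$ and general position is a Zariski-open condition, such representations are dense in $\mathcal{B}$.

Now take the integer vectors $a_1,\ldots,a_n\in U$ from the proof of Theorem \ref{ThmNP}, where the basis of $\mathcal{L}$ is obtained by clearing denominators in a reduced echelon basis. Let $A$ have these vectors in its first $\dim U$ rows, and let $B$ have them in its next $\dim U$ rows, with zeros elsewhere. Then $B^\intercal A=0$. We show that $(A,B)\in\overline{\mathcal{B}}$ if and only if the partition instance has a solution.

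Suppose that $(A,B)\in\overline{\mathcal{B}}$. In the definition of $M_j$, replace $A^\intercal$ by $B^\intercal$ and $q_j(A)$ by $(B^\intercal A)_{jj}$. On $\mathcal{B}$ these matrices have rank $d$, by the factorization in the proof of Theorem \ref{ThmEquivalent}. By compactness, they have rank at most $d$ at $(A,B)$ for some $\pi\in\Pi$. Up to a permutation of columns, they are the matrices of Lemma \ref{LemRank}. So the family $(a_j)$ is $1$-admissible, and a solution exists by Proposition \ref{PropEncoding} (2).

Conversely, let $y$ be a solution, and write $yy^\intercal=\sum t_jX_j$. By the choice of basis, each $t_j$ is a non-zero multiple of an entry of $yy^\intercal$, so $t_j\ne0$. By Proposition \ref{PropEncoding} (3), setting $a_d=y$, we have $\sum_{j=1}^d\gamma_ja_j^2=0$ with all $\gamma_j\in\RR^*$. Append $a_d$ to $A$ and to $B$, obtaining square matrices $A_+$ and $B_+$. Then $X=A_+$ and $X'=\diag(\gamma)B_+^\intercal$ satisfy $XX'=X'X=0$. In suitable real bases of the two spaces, $X=\diag(\Id,0,0)$ and $X'=\diag(0,\Id,0)$. The deformations $\diag(\Id,t^2\Id,t\,\Id)$ and $\diag(t^2\Id,\Id,t\,\Id)$ have product $t^2\Id$. They deform $A_+$ and $B_+$ so that $B_+^\intercal A_+=t^2\diag(\gamma)^{-1}$. Deleting the last columns gives a curve in $\mathcal{B}$ that tends to $(A,B)$.
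\end{proof}

\section{Open problems}\label{SecOpen}

\subsection{The prime ideal}
Theorem \ref{ThmLower} bounds the degree of the generators of the ideal of $\Y(d,n)$ from below. The equations of Theorem \ref{ThmEquations}, however, are only set-theoretic, and we have not determined generators of the ideal.

\begin{que}
Is the ideal of $\Y(d,d)$ generated in degree $d^{O(d)}$?
\end{que}

\subsection{The exponent}
Our bounds place $\log\delta(d,d)/(d\log d)$ between $\frac12-o(1)$ and $2$.

\begin{que}
Does this ratio tend to $\frac12$?
\end{que}

\subsection{Positive characteristic}
Theorems \ref{ThmCriterion} and \ref{ThmEquations} hold in odd characteristic, whereas Section \ref{SecDegree} relies on generic smoothness.

\begin{que}
Does Theorem \ref{ThmLower} hold in every characteristic other than $2$?
\end{que}

\end{document}
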